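\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{A Short Existence Proof for the Nonhomogeneous Stationary
Navier--Stokes Problem in a Symmetric Plane Domain with One Outlet}
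\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chipot, Kaulakyt\.e, Pileckas and Xue constructed symmetric stationary
Navier--Stokes flows with arbitrarily large fluxes in a plane domain with
holes and one outlet, and bounded the growth of their Dirichlet integral.
We give a short proof of their theorem. One explicit field carries all the
fluxes. The local estimate comes from cutting off the stream function at a
single place, where the Dirichlet integral most exceeds its expected size.
When this integral is infinite, we no longer need the walls of the outlet to
be graphs. We keep a proviso on the width of the outlet which is used in the
original proof and is automatic for channel-like and paraboloidal outlets.
\end{abstract}

\section{Introduction}

This paper concerns the boundary value problem
\begin{equation}\label{NS}
\left\{\begin{array}{rcll}
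-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p&=&\bff&\text{in }\Omega,\\
\Div\bu&=&0&\text{in }\Omega,\\
\bu&=&\ba&\text{on }\partial\Omega
\end{array}\right.
\end{equation}
for the velocity $\bu$ and the pressure $p$ of a fluid with viscosity
$\nu>0$. The domain $\Omega\subset\R^2$ has finitely many holes and one outlet
to infinity. The domain, the force $\bff$ and the boundary value $\ba$ are
symmetric about the $x_1$-axis, and the fluxes of $\ba$ through the components
of $\partial\Omega$ are arbitrary.

In a bounded domain the classical theory of Leray \cite{Leray} and Hopf
\cite{Hopf} requires each of these fluxes to vanish. Otherwise an extension of
$\ba$ satisfying the Leray--Hopf inequality need not exist \cite{Tak}. Amick
\cite{Amick} treated arbitrary fluxes in symmetric plane domains. Fujita
\cite{Fujita} then obtained the Leray--Hopf inequality for symmetric fields by
sending the fluxes along the axis through ``virtual drains''; other proofs are
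due to Morimoto \cite{Mor} and to Farwig and Morimoto \cite{FM}. Korobkov,
Pileckas and Russo \cite{KPR} removed the symmetry assumption by much deeper
methods.

For domains with outlets and $\ba=0$, solutions with infinite Dirichlet
integral go back to Ladyzhenskaya and Solonnikov \cite{LS}. Morimoto and
Fujita \cite{MF} solved \eqref{NS} in a symmetric semi-infinite channel with
holes when the flux through the channel is small. The theorem for arbitrary
fluxes is due to Chipot, Kaulakyt\.e, Pileckas and Xue \cite{CKPX}. They join
the boundary components by drains and attach a further drain to infinity.
Then they follow \cite{LS}: they solve the divergence equation with a uniform
constant on every piece of the outlet, derive a nonlinear difference
inequality, and conclude by backward induction. Kaulakyt\.e and Xue \cite{KX}
rely on this proof for several outlets, and Li and Sha \cite{LiSha} use the
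scheme of \cite{LS} in channels without holes. Gazzola, Korobkov, Ren and
Sperone \cite{GKRS} dispense with symmetry when the outlets are straight,
using fine properties of the Euler equations.

Here we prove the theorem of \cite{CKPX} from four textbook lemmas. There are
three simplifications.
\begin{enumerate}
\item A single field along the whole axis replaces all the drains. Its
strength jumps inside the holes, where the jumps do no harm.
\item Test functions are made by cutting off the stream function. Thus no
divergence equation is solved on the pieces of the outlet, and the shape of
its walls plays no role.
\item The equation is localized only once, at an index which maximizes the
excess of the Dirichlet integral over its expected size. There the local
Reynolds number is bounded, and H\"older's inequality handles all the cut-off
errors together. Localized Leray--Hopf inequalities and the induction are not
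needed.
\end{enumerate}
The profile of our drain and the way it is estimated come from
\cite{Fujita,SP,CKPX}, and the cut-off near the boundary is Hopf's. Cutting
off a stream function is a familiar device in the plane; see \cite{AZ} for its
use in a strip. The third step is a one-step form of the comparison argument
of \cite{LS}.

One hypothesis needs comment. When the Dirichlet integral is infinite, the
proof in \cite{CKPX} explicitly assumes condition \eqref{H} below, although
the theorem there is printed without it. We need the same condition and
include it in the statement. It holds for every channel-like or paraboloidal
outlet. Outlets which violate it are covered by neither proof; see
Remark~\ref{remH}.

\section{Notation and Auxiliary Results}

We write $\nabla^\perp\psi=(\partial_2\psi,-\partial_1\psi)$ and denote the
norm of $L^q(U)$ by $\|\cdot\|_{q,U}$, omitting $U$ if $U=\Omega$. The
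solenoidal fields of $C_0^\infty(U)$ form the space $J_0^\infty(U)$. For a
bounded open set $U$, its completion in the norm $\|\nabla\bw\|_{2,U}$ is
$H(U)$, with dual $H^*(U)$. Elements of these spaces are extended by zero to
$\R^2$.

The \emph{symmetric part} of a field $\bw$ is
\[
\widetilde\bw(x)=\tfrac12\big(w_1(x_1,x_2)+w_1(x_1,-x_2),\;
w_2(x_1,x_2)-w_2(x_1,-x_2)\big),
\]
and $\bw$ is \emph{symmetric} if $\bw=\widetilde\bw$. A subscript $S$ marks
subspaces of symmetric fields. Taking symmetric parts shows that
$J^\infty_{0,S}(U)$ is dense in $H_S(U)$ when $U$ is symmetric.

Besides the Sobolev, Poincar\'e and Rellich theorems we use the following
classical facts.

\begin{lem}[Hardy's inequalities, see \cite{Galdi,Lad}]\label{hardy}
If $w\in C_0^\infty(\R)$ and $w(0)=0$, then
$\int w^2t^{-2}dt\le4\int|w'|^2dt$. If $\Pi$ is a bounded Lipschitz domain and
$w\in C_0^\infty(\Pi)$, then
$\|w/\dist(\cdot,\partial\Pi)\|_{2,\Pi}\le c(\Pi)\|\nabla w\|_{2,\Pi}$.
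\end{lem}

\begin{lem}[{\cite[Ch.~I, Lemma 2.2 and Theorem 3.1]{GR}}]\label{stream}
Let $\Pi\subset\R^2$ be a bounded Lipschitz domain, and let
$\bh\in W^{1/2,2}(\partial\Pi)$ have zero flux through each component of
$\partial\Pi$. Then $\bh$ is the trace of $\nabla^\perp\psi$ for some $\psi$
with $\|\psi\|_{W^{2,2}(\Pi)}\le c(\Pi)\|\bh\|_{W^{1/2,2}(\partial\Pi)}$.
\end{lem}

\begin{lem}[{regularized distance, \cite[Ch.~VI, Theorem 2]{Stein}}]\label{rho}
For every domain $\Omega\ne\R^2$ there is $\rho\in C^\infty(\Omega)$ such that
$c^{-1}\rho\le\dist(\cdot,\partial\Omega)\le c\rho$ and $|\nabla\rho|\le c$.
\end{lem}

\begin{lem}[Leray--Schauder, see \cite{Lad}]\label{fix}
A continuous compact map $\mathcal A$ of a Hilbert space into itself has a
fixed point if $(v-\mathcal Av,v)>0$ for all $v$ of sufficiently large norm.
\end{lem}

Indeed, the last hypothesis bounds all solutions of $v=\lambda\mathcal Av$,
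$0<\lambda\le1$, because they satisfy
$(v-\mathcal Av,v)=(1-\lambda^{-1})\|v\|^2\le0$.

\section{Formulation of the Problem}\label{form}

The setting is that of \cite{CKPX}. Let $g$ be a positive smooth function on
$[R_0,\infty)$ such that $|g'|\le L$ for some $L>0$ and $gg''$ is bounded. Let
$\Omega$ be a domain with locally Lipschitz boundary, symmetric about the
$x_1$-axis, with the following properties.
\begin{enumerate}
\item[(a)] The set $\Omega\cap\{x_1\le R_0\}$ is bounded, and for some
$\kappa\in(0,1)$ the outlet $D=\Omega\cap\{x_1>R_0\}$ satisfies
\[
\{x_1>R_0,\ |x_2|<\kappa g(x_1)\}\subset D\subset
D^{(out)}:=\{x_1>R_0,\ |x_2|<g(x_1)\}.
\]
\item[(b)] The components of $\partial\Omega$ are an unbounded curve
$\Gamma_0$ and the boundaries $\Gamma_1,\dots,\Gamma_N$ of bounded simply
connected holes $G_i$, with $\overline G_i\subset\{x_1<R_0\}$. Every
$\Gamma_i$ meets the $x_1$-axis.
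\end{enumerate}
For $k\ge0$ put $g_k=g(R_k)$ and $R_{k+1}=R_k+g_k/(2L)$. Then $R_k\to\infty$,
since $g$ is positive and continuous. Set
\[
\Omega_k=\Omega\cap\{x_1<R_k\},\qquad
\omega_k=\Omega\cap\{R_k<x_1<R_{k+1}\},\qquad
I_k=1+\int_{R_0}^{R_k}\frac{dt}{g^3(t)},
\]
and $I_\infty=\lim I_k\le\infty$. On $[R_k,R_{k+1}]$ we have
$|g-g_k|\le g_k/2$. Therefore
\begin{equation}\label{dI}
I_{k+1}-I_k\le 4L^{-1}g_k^{-2},
\end{equation}
and $\omega_k$ lies in the rectangle $P_k=(R_k,R_{k+1})\times(-2g_k,2g_k)$.
All these rectangles are similar. By scaling, every $w\in W^{1,2}(P_k)$ which
vanishes on the lower side of $P_k$ satisfies
\begin{equation}\label{PS}
\|w\|_{2,P_k}\le c\,g_k\|\nabla w\|_{2,P_k},\qquad
\|w\|^2_{4,P_k}\le c\,g_k\|\nabla w\|^2_{2,P_k}.
\end{equation}

The boundary value $\ba\in W^{1/2,2}(\partial\Omega)$ is symmetric and
compactly supported. Its norm is written $\|\ba\|$, and its fluxes are
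\[
\F_i=\int_{\Gamma_i}\ba\cdot\bn\,dS,\qquad i=0,\dots,N,
\]
where $\bn$ points out of $\Omega$. Constants $c$ depend only on $\nu$, on the
geometry and on a fixed compact set containing $\supp\ba$. Constants $C$ may
also depend on an upper bound $\Lambda$ for $\|\ba\|$. Neither depends on the
indices $k,l$ used below.

\section{Construction of the Extension}

The extension of $\ba$ will be $\bA=\bB_\infty+\bB_0$. The first term carries
the fluxes, and the second corrects the boundary values. Throughout this
section $\bw\in J^\infty_{0,S}(\Omega)$ is arbitrary.

Continue $g$ to a positive smooth function on $\R$ which is constant near
$-\infty$. Then $g'$ and $gg''$ remain bounded, and $|x_2|\le c\,g(x_1)$ in
$\Omega$. Poincar\'e's inequality on vertical lines gives
\begin{equation}\label{P}
\|\bw/g\|_2\le c\|\nabla\bw\|_2 .
\end{equation}
Since $\int_0^\varepsilon ds/s=\infty$, for each $\varepsilon\in(0,1)$ we can
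fix an even function $\varphi_\varepsilon\ge0$ with
\begin{equation}\label{phi}
\varphi_\varepsilon\in C_0^\infty\big((-\varepsilon,\varepsilon)\setminus\{0\}\big),
\qquad\int_\R\varphi_\varepsilon\,ds=1,\qquad
|s|\,\varphi_\varepsilon(s)\le\varepsilon .
\end{equation}

\subsection{Construction of the Field $\bB_\infty$}

With $s=x_2/g(x_1)$, define on $\R^2$
\[
\bJ=\nabla^\perp\int_0^{s}\varphi_\varepsilon(t)\,dt
=\frac{\varphi_\varepsilon(s)}{g(x_1)}\,\big(1,\;s\,g'(x_1)\big).
\]
This field is smooth, symmetric and solenoidal, and has flux $1$ through every
vertical line. By \eqref{phi} and the bounds on $g'$ and $gg''$,
\begin{equation}\label{J}
|J_1|\le\frac{\varepsilon}{|x_2|},\qquad |J_2|\le\frac{c\,\varepsilon}{g},
\qquad g|\bJ|+g^2|\nabla\bJ|\le c(\varepsilon).
\end{equation}

Reflection in the axis permutes the components of $\partial\Omega$ and fixes a
point of each. Hence each hole $G_i$ is symmetric and, being connected,
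contains a point $(p_i,0)$. Choose also $p_0<\inf_\Omega x_1$. Let
$\varepsilon<\kappa$ be so small that the segment
$\sigma_i=\{x_1=p_i,\ |x_2|\le\varepsilon g(p_i)\}$ lies in $G_i$ for
$i=1,\dots,N$. Put
\[
\bB_\infty=-\sum_{i=0}^N\F_i\,\bJ^{(i)},\qquad
\bJ^{(i)}=\mathbf 1_{\{x_1>p_i\}}\,\bJ .
\]

The field $\bJ^{(i)}$ is smooth off $\sigma_i$, and its divergence is a unit
mass on $\sigma_i$. So it is smooth and solenoidal near $\overline\Omega$, and
the divergence theorem in $G_j$ gives
$\int_{\Gamma_j}\bJ^{(i)}\cdot\bn\,dS=-\delta_{ij}$ for $j\ge1$. Since
$\varepsilon<\kappa$, it vanishes on $\partial\Omega\cap\{x_1>R_0\}$ and sends
the flux $1$ through the outlet. Its total flux through $\partial\Omega$ is
therefore $-1$. It follows that
\begin{equation}\label{flux}
\int_{\Gamma_j}\bB_\infty\cdot\bn\,dS=\F_j,\qquad j=0,\dots,N.
\end{equation}

In the identity
$(\bw\cdot\nabla)\bw=\frac12\nabla|\bw|^2+(\partial_1w_2-\partial_2w_1)(-w_2,w_1)$
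the gradient is orthogonal to $\bB_\infty$. Also $w_2=0$ on the axis, and
$\sum|\F_i|\le c\|\ba\|$. Thus \eqref{J}, Hardy's inequality on vertical lines
and \eqref{P} yield
\begin{equation}\label{LH1}
\Big|\int_\Omega(\bw\cdot\nabla)\bw\cdot\bB_\infty\,dx\Big|
\le c\,\varepsilon\Lambda\|\nabla\bw\|_2
\Big(\Big\|\frac{w_2}{x_2}\Big\|_2+\Big\|\frac{w_1}{g}\Big\|_2\Big)
\le\frac\nu4\|\nabla\bw\|_2^2
\end{equation}
if $\varepsilon$ is small in terms of $\Lambda$. We fix such an $\varepsilon$.
Then
\begin{equation}\label{Binf}
g|\bB_\infty|+g^2|\nabla\bB_\infty|\le C\|\ba\|\quad\text{in }\overline\Omega.
\end{equation}

\subsection{Construction of the Field $\bB_0$}

What remains is Hopf's construction for $\bh=\ba-\bB_\infty|_{\partial\Omega}$.
This field is symmetric, $\|\bh\|\le C\|\ba\|$, and $\supp\bh\subset\{x_1<T\}$
for a fixed $T>R_0$. By \eqref{flux} all its fluxes vanish.

Close the outlet far to the right by a polygonal arc $\Sigma$ which meets the
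two walls transversally. This cuts off a bounded Lipschitz domain
$\Pi\supset\Omega\cap\{x_1\le T\}$. Apply Lemma~\ref{stream} in $\Pi$, with
$\bh=0$ on $\Sigma$. The resulting $\psi$ has zero gradient on $\Sigma$, so it
is constant there. Subtracting this constant and extending by zero, we obtain
$\psi\in W^{2,2}(\Omega)$ with
\[
\nabla^\perp\psi=\bh\ \text{ on }\partial\Omega,\qquad
\|\psi\|_\infty+\|\nabla\psi\|_6+\|\psi\|_{W^{2,2}(\Omega)}\le c\|\bh\|.
\]
With $\rho$ from Lemma~\ref{rho} and $\delta\in(0,1)$, put
\[
\chi=2\int_\rho^\infty\varphi_\delta(t)\,dt,\qquad \bB=\nabla^\perp(\chi\psi).
\]
Then $\chi=1$ near $\partial\Omega$, so $\bB$ has trace $\bh$. Moreover
$0\le\chi\le1$, $\chi=0$ where $\rho\ge\delta$, and
$|\nabla\chi|\le c\,\delta/\rho$.

We have $\|\bw/\rho\|_{2,\Pi}+\|\bw\|_{6,\Pi}\le c\|\nabla\bw\|_2$. To see
this, multiply $\bw$ by a fixed cut-off function of $x_1$ equal to $1$ on
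$\Pi$, apply the Hardy and Sobolev inequalities in a larger domain of the same
kind as $\Pi$, and use \eqref{P}. Writing $\Pi_\delta=\Pi\cap\{\rho<\delta\}$,
we get from H\"older's inequality
\begin{align}
\Big|\int_\Omega(\bw\cdot\nabla)\bw\cdot\bB\,dx\Big|
&\le\|\nabla\bw\|_2\Big(c\,\delta\|\psi\|_\infty\|\bw/\rho\|_{2,\Pi}
+|\Pi_\delta|^{1/6}\|\nabla\psi\|_6\|\bw\|_{6,\Pi}\Big)\notag\\
&\le c\big(\delta+|\Pi_\delta|^{1/6}\big)\|\bh\|\,\|\nabla\bw\|_2^2
\le\frac\nu4\|\nabla\bw\|_2^2\label{LH2}
\end{align}
if $\delta$ is small in terms of $\Lambda$, because $|\Pi_\delta|\to0$ as
$\delta\to0$. We fix such a $\delta$ and set $\bB_0=\widetilde\bB$. As $\bh$
and $\bw$ are symmetric, passing from $\bB$ to $\bB_0$ changes neither the
trace nor the integral in \eqref{LH2}.

\begin{lem}\label{ext}
The field $\bA=\bB_\infty+\bB_0\in W^{1,2}_{loc}(\overline\Omega)$ is
symmetric and solenoidal and has trace $\ba$. For every $k\ge1$,
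\begin{gather}
\Big|\int_\Omega(\bw\cdot\nabla)\bw\cdot\bA\,dx\Big|\le\frac\nu2\|\nabla\bw\|_2^2
\qquad\forall\,\bw\in H_S(\Omega_k),\label{LH}\\
\begin{gathered}
\|\nabla\bA\|^2_{2,\Omega_k}+\|\bA\|^4_{4,\Omega_k}\le C\big(\|\ba\|^2+\|\ba\|^4\big)I_k,\\
\|\bA\|^4_{4,\omega_k}\le C\|\ba\|^4(I_{k+1}-I_k).
\end{gathered}\label{A}
\end{gather}
\end{lem}

\begin{proof}
Inequality \eqref{LH} follows from \eqref{LH1} and \eqref{LH2} by density. The
field $\bB_\infty$ satisfies \eqref{A} by \eqref{Binf}, since
$\int_{\omega_k}g^{-4}dx\le2(I_{k+1}-I_k)$. So does $\bB_0$, which is
supported in a fixed bounded set and has
$\|\bB_0\|_{W^{1,2}(\Omega)}+\|\bB_0\|_4\le C\|\ba\|$.
\end{proof}

\section{Existence Theorem}

Let $\bA$ be the extension of Lemma~\ref{ext}, and write
\[
\N(\bu,\bfeta)=\nu\int_\Omega\nabla\bu:\nabla\bfeta\,dx
-\int_\Omega(\bu\cdot\nabla)\bfeta\cdot\bu\,dx-\langle\bff,\bfeta\rangle .
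\]

\begin{defi}
A \emph{weak solution} of \eqref{NS} is a field $\bu=\bA+\bv$ such that
$\bv\in W^{1,2}_{loc}(\overline\Omega)$ is symmetric, solenoidal and zero on
$\partial\Omega$, and $\N(\bu,\bfeta)=0$ for all
$\bfeta\in J_0^\infty(\Omega)$.
\end{defi}

\begin{theo}\label{main}
Let $\Omega$ and $\ba$ be as in Section~\ref{form}. Let $\bff$ be a
distribution with $\langle\bff,\bfeta\rangle=\langle\bff,\widetilde\bfeta\rangle$
for all $\bfeta\in J_0^\infty(\Omega)$ and
\[
\|\bff\|_*=\sup_{k\ge1}I_k^{-1/2}\|\bff\|_{H^*(\Omega_k)}<\infty .
\]
Put $m=\|\ba\|^2+\|\ba\|^4+\|\bff\|_*^2$.
\begin{enumerate}
\item[(i)] If $I_\infty<\infty$, then \eqref{NS} has a weak solution with
\[
\int_\Omega|\nabla\bu|^2dx\le C\,m\Big(1+\int_{R_0}^\infty\frac{dt}{g^3(t)}\Big).
\]
\item[(ii)] If $I_\infty=\infty$ and
\begin{equation}\label{H}
I_{k+1}/I_k\to1\quad\text{as }k\to\infty,
\end{equation}
then \eqref{NS} has a weak solution with
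\[
\int_{\Omega_k}|\nabla\bu|^2dx\le C'm\Big(1+\int_{R_0}^{R_k}\frac{dt}{g^3(t)}\Big),
\qquad k\ge1 .
\]
The constant $C'$ depends on the same quantities as $C$ and on an upper bound
for $\|\bff\|_*$, but not on $k$.
\end{enumerate}
\end{theo}

\begin{remark}\label{remH}
Condition \eqref{H} is the assumption $(I_k-I_{k-1})/I_k\to0$ made in
\cite[Section~5]{CKPX} immediately before the Claim. By \eqref{dI} it holds
whenever $g_k^2I_k\to\infty$. In case (ii) it is therefore automatic if
$\inf g>0$, which covers channel-like and paraboloidal outlets and is a
standing hypothesis in \cite{KX,LiSha}. It also holds for narrowing outlets
with $g'\to0$, by l'H\^opital's rule, since $(g^{-2})'/g^{-3}=-2g'$. It can
fail only if $\inf g=0$ and $g'\not\to0$. We do not know whether (ii) remains
true when it fails.
\end{remark}

\begin{remark}
In case (ii), \cite{CKPX} also requires $D=D^{(out)}$, which we do not. The
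constants in \cite{CKPX}, like ours, depend on the size of the data, for
instance through the choice of $\varepsilon$.
\end{remark}

The proof uses a coercivity estimate and a cut-off.

\begin{lem}\label{coer}
There is $M=Cm$, with $C\ge1$, such that
\[
\N(\bA+\bw,\bw)\ge\frac\nu4\big(\|\nabla\bw\|_2^2-MI_k\big)
\qquad\forall\,\bw\in H_S(\Omega_k),\ k\ge1 .
\]
\end{lem}

\begin{proof}
Since $\int_\Omega((\bA+\bw)\cdot\nabla)\bw\cdot\bw\,dx=0$, the left side
equals
\[
\nu\|\nabla\bw\|_2^2-\int_\Omega(\bw\cdot\nabla)\bw\cdot\bA\,dx
+\int_\Omega\big(\nu\nabla\bA:\nabla\bw-(\bA\cdot\nabla)\bw\cdot\bA\big)dx
-\langle\bff,\bw\rangle .
\]
By \eqref{LH} and \eqref{A} this is at least
$\frac\nu2\|\nabla\bw\|_2^2-C(mI_k)^{1/2}\|\nabla\bw\|_2$. Now apply Young's
inequality.
\end{proof}

\begin{lem}\label{cut}
Let $1\le k<l$ and $\bv\in H_S(\Omega_l)$. There is
$\bfeta\in H_S(\Omega_{k+1})$ such that $\bfeta=\bv$ in $\Omega_k$ and
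$\|\nabla\bfeta\|_{2,\omega_k}\le c\|\nabla\bv\|_{2,\omega_k}$.
\end{lem}

\begin{proof}
The map $\bv\mapsto\bfeta$ will be linear, so by density we may assume
$\bv\in J^\infty_{0,S}(\Omega_l)$. Then $\bv=\nabla^\perp\psi$ in $\R^2$ for a
unique $\psi\in C_0^\infty(\R^2)$, and $\psi$ is odd in $x_2$ by uniqueness.
Being locally constant off $\supp\bv$, the function $\psi$ vanishes on the
unbounded component of $\R^2\setminus\supp\bv$. This open set contains
$\Gamma_0$ and the lower side of $P_k$.

Take a smooth $\theta(x_1)$ equal to $1$ for $x_1\le R_k$ and to $0$ for
$x_1\ge\frac12(R_k+R_{k+1})$, with $|\theta^{(j)}|\le c\,g_k^{-j}$ for
$j=0,1,2$. Put $\bfeta=\nabla^\perp(\theta\psi)$ in $\Omega$. This field
vanishes near $\Gamma_0$. It equals $\bv$ in $\Omega_k$, so it vanishes near
the holes too. Hence $\bfeta\in J^\infty_{0,S}(\Omega_{k+1})$. Finally,
\[
|\nabla\bfeta|\le c\big(|\nabla\bv|+g_k^{-1}|\bv|+g_k^{-2}|\psi|\big),
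\]
and the first inequality in \eqref{PS}, applied to $\psi$ and then to $\bv$,
gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: bounded domains.} For $l\ge1$ define
$\mathcal A:H_S(\Omega_l)\to H_S(\Omega_l)$ by
\[
\nu\int_\Omega\nabla(\bv-\mathcal A\bv):\nabla\bfeta\,dx=\N(\bA+\bv,\bfeta)
\qquad\forall\,\bfeta\in H_S(\Omega_l).
\]
The terms with $\nabla\bv$ cancel, so $\mathcal A$ is Lipschitz on bounded
sets with respect to the $L^4$ norm of $\bv$. By Rellich's theorem it is
continuous and compact. Lemmas~\ref{fix} and~\ref{coer} give
$\bv^{(l)}\in H_S(\Omega_l)$ with
\begin{equation}\label{approx}
\N(\bA+\bv^{(l)},\bfeta)=0\quad\forall\,\bfeta\in H_S(\Omega_l),
\qquad\|\nabla\bv^{(l)}\|_2^2\le MI_l .
\end{equation}
In case (i) the last bound is at most $MI_\infty$, and we go directly to
Step~3.

\medskip
\emph{Step 2: the local estimate in case (ii).} Fix $l$, and write
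$\bv=\bv^{(l)}$ and $y_j=\|\nabla\bv\|^2_{2,\Omega_j}$. Choose
$k\in\{1,\dots,l\}$ for which the excess
\[
y_k-2MI_k
\]
is largest. We claim that this excess is at most $KM$, with $K\ge0$
independent of $l$. If $k=l$, it is nonpositive by \eqref{approx}.

Let $k<l$, and put $z=\|\nabla\bv\|_{2,\omega_k}$. Comparing the excess at $k$
with that at $k+1$, and then using \eqref{dI}, we find
\begin{equation}\label{key}
z^2=y_{k+1}-y_k\le2M(I_{k+1}-I_k),\qquad g_kz\le c\sqrt M .
\end{equation}
Take $\bfeta$ from Lemma~\ref{cut}. Then $\|\nabla\bfeta\|_2^2\ge y_k$ and
$\N(\bA+\bv,\bfeta)=0$, so Lemma~\ref{coer} gives
\[
\frac\nu4\,(y_k-MI_{k+1})\le\N(\bA+\bfeta,\bfeta)-\N(\bA+\bv,\bfeta).
\]
On the right the force cancels, and the integrands differ only in $\omega_k$.
By H\"older's inequality, Lemma~\ref{cut} and \eqref{PS}, and then by
\eqref{key} and \eqref{A}, the right side is at most
\begin{multline*}
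\Big(\nu\|\nabla(\bfeta-\bv)\|_{2,\omega_k}+\|\bA+\bfeta\|^2_{4,\omega_k}
+\|\bA+\bv\|^2_{4,\omega_k}\Big)\|\nabla\bfeta\|_{2,\omega_k}\\
\le c\big(z+g_kz^2+\|\bA\|^2_{4,\omega_k}\big)z
\le C\big(1+\sqrt M\,\big)M\,(I_{k+1}-I_k).
\end{multline*}
Consequently, with $\beta=C(1+\sqrt M)$,
\[
y_k-2MI_k\le M\big(\beta(I_{k+1}-I_k)-I_k\big).
\]
By \eqref{H} the sequence $\beta(I_{j+1}-I_j)-I_j$ is negative for large $j$.
It is therefore bounded above by some $K\ge0$ which depends only on $\beta$
and the geometry. This proves the claim. Since the excess is largest at $k$
and $I_j\ge1$, we conclude that
\begin{equation}\label{local}
\|\nabla\bv^{(l)}\|^2_{2,\Omega_j}\le(2+K)MI_j,\qquad1\le j\le l .
\end{equation}

\medskip
\emph{Step 3: the limit.} In both cases
$\|\nabla\bv^{(l)}\|_{2,\Omega_j}$ is bounded in $l$ for every $j$. By
Poincar\'e's inequality on vertical lines, the $\bv^{(l)}$ are bounded in
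$W^{1,2}$ of every disc. A diagonal subsequence converges weakly in
$W^{1,2}_{loc}(\R^2)$ and strongly in $L^4_{loc}(\R^2)$. Its limit $\bv$ is
symmetric, solenoidal and zero on $\partial\Omega$.

Put $\bu=\bA+\bv$. Passing to the limit in \eqref{approx} gives
$\N(\bu,\bfeta)=0$ for $\bfeta\in J^\infty_{0,S}(\Omega)$. For an arbitrary
$\bfeta\in J_0^\infty(\Omega)$, the symmetry of $\bu$ and $\bff$ gives
$\N(\bu,\bfeta)=\N(\bu,\widetilde\bfeta)=0$. Thus $\bu$ is a weak solution.
The bound $MI_\infty$ in case (i) and the bound \eqref{local} in case (ii)
pass to $\bv$ by weak lower semicontinuity. Together with \eqref{A} they give
the stated estimates for $\bu$.
\end{proof}

\end{document}
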